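# Testing Shape Restrictions in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of deciding, from independent samples, whether an arbitrary distribution on the hypergrid $[n]^d$ has a prescribed shape or is $\varepsilon$-far from having it. We show that monotonicity can be tested with the optimal number $O(n^{d/2}/\varepsilon^2)$ of samples in every dimension $d$, as soon as $n\ge \varepsilon^{-2}\,\mathrm{polylog}(1/\varepsilon)$. This threshold is best possible up to the polylogarithmic factor. The optimal rate was previously known only for $n\gtrsim d^2/\varepsilon^4$, and for fixed $n$ the published bounds were nearly linear in the domain size. We also obtain an optimal tester for multivariate log-concavity when $n\ge\mathrm{poly}(d/\varepsilon)$, and nearly optimal testers for unate and unimodal distributions. All of these are instances of one algorithm.

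## 1 Introduction

Shape constraints let a statistician express qualitative knowledge about data without choosing a parametric model. Before relying on such a constraint, one would like to check that it holds. In property testing, this means distinguishing $p\in\mathcal C$ from $\ell_1(p,\mathcal C)>\varepsilon$, given samples from an arbitrary distribution $p$.

For one variable, the problem is well understood. Canonne, Diakonikolas, Gouleakis and Rubinfeld [CDGR18] showed that a single algorithm tests monotonicity, unimodality, log-concavity and other shapes at nearly the cost of testing uniformity. Their algorithm relies on cutting the domain into a few pieces on which the distribution is almost flat. In $d$ variables, the natural product partitions have at least $d^d$ pieces unless they consist of single points, so they give nothing when each variable takes few values.

This paper asks whether testing a shape remains as easy as testing uniformity on $[n]^d$, a domain of size $N=n^d$. For monotonicity, we find that the answer is governed by the side length $n$ and does not depend on the dimension.

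**Related work.** Monotonicity testing on grids goes back to Batu, Kumar and Rubinfeld [BKR04]. Bhattacharyya et al. [BFRV11] gave a tester using $\tilde O(n^{d-1/2})$ samples. The closest earlier result is due to Acharya, Daskalakis and Kamath [ADK15]. They proved a lower bound of $\Omega(\sqrt N/\varepsilon^2)$ and an upper bound of
$$O\Big(\big(\sqrt N+(d\log n/\varepsilon^2)^d\big)/\varepsilon^2\Big).$$
This is optimal for $n\ge\tilde\Omega(d^2/\varepsilon^4)$. For $n\le d/\varepsilon^2$, it is no better than learning the whole distribution.

For $n=2$, Aliakbarpour et al. [AGPRY19] proved a lower bound of $N^{1-O(\sqrt\varepsilon)-o(1)}$, and Rubinfeld and Vasilyan [RV20] gave a tester using $O(N/(\varepsilon^2\log N))$ samples. For every fixed $n$, the published upper bounds we know of are $N^{1-o(1)}$. Monotonicity under conditional sampling is studied in [CCRSW25], and unate distributions in [LNQR26].

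Log-concavity testers are known for $d=1$ [CDGR18, ADK15], and continuous log-concave densities can be learned in any dimension [DKS17]. We know of no earlier sample-optimal log-concavity tester for $d\ge2$.

### 1.1 Results and Techniques

Throughout, $n\ge2$, $d\ge1$, and $\varepsilon$ is at most a small absolute constant. We write
$$N=n^d,\qquad L=\log_2(n/\varepsilon),\qquad s=\min(n,1/\varepsilon).$$
All constants, including those denoted $C$, are absolute. In particular they do not depend on $d$.

**Upper Bounds.** We replace partitions by *bands*. A band is an estimate of the distribution together with an error allowance at each point, whose total is small (Definition 3.1).

**Theorem 1.1 (General tester).** *If a class has a band learner using $m(\alpha)$ samples, then each of its subclasses can be tested with $m(\varepsilon/12)+O(\sqrt N/\varepsilon^2)$ samples.*

This theorem adapts the learn-then-test method and the $\chi^2$ statistic of [ADK15]. Our main work is to construct the band learners.

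**Theorem 1.2 (Main Theorem).** *Monotonicity on $[n]^d$ can be tested with $O\big((\sqrt N+(sL^{C})^d)/\varepsilon^2\big)$ samples.*

**Corollary 1.3.** *Unateness and unimodality can be tested within the same bound, multiplied by $O(d)$ and $O(d\log n)$ respectively.*

**Theorem 1.4.** *Every class of log-concave distributions on $[n]^d$ can be tested with $O(\sqrt N/\varepsilon^2)+(d/\varepsilon)^{O(d)}\log^2n$ samples.*

For Theorem 1.2, we apply the flattening of Birgé [Bir87] to a small *random* set of coordinates and average over the choice. The error then no longer adds up over all $d$ coordinates. The result is not piecewise constant, but it is close to a fixed subspace of small dimension. The idea of combining noise with low-degree approximation comes from learning Boolean functions [BT96, BOW10, HY22].

From this we learn upper and lower brackets for $p$ that fail only on a small mass. A $\chi^2$ statistic is sensitive even to a small mass if it sits on heavy points. We control those points with a sequence of looser brackets, whose failure mass shrinks much faster than their total mass grows.

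For Theorem 1.4, we show that most points of any convex lattice set are centers of large symmetric subsets. The proof uses entropy and congruences, and applies however thin the set is.

**Lower Bounds.** Both terms of Theorem 1.2 are needed.

**Theorem 1.5.** *Testing monotonicity on $[n]^d$ requires $\Omega\big((\sqrt N+(s/L^{C})^d)/\varepsilon^2\big)$ samples. For $n\ge4$, testing unateness, unimodality or log-concavity requires $\Omega(\sqrt N/\varepsilon^2)$ samples.*

Comparing the two terms locates the transition.

**Corollary 1.6.** *If $n\ge\varepsilon^{-2}\log^{C}(1/\varepsilon)$, then testing monotonicity has sample complexity $\Theta(\sqrt N/\varepsilon^2)$ for every $d$. If $\log^{C}(1/\varepsilon)\le n\le\varepsilon^{-2}/\log^{C}(1/\varepsilon)$, it requires $\Omega(2^d\sqrt N/\varepsilon^2)$ samples.*

More generally, for $\varepsilon=n^{-a}$ with fixed $a>0$, the sample complexity is $N^{\max\{1/2,\,\min\{a,1\}\}+o(1)}/\varepsilon^2$ as $n\to\infty$, uniformly in $d$.

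| Class | Sample complexity | Range |
|---|---|---|
| Monotone [ADK15] | $\Theta(\sqrt N/\varepsilon^2)$ | $n\ge\tilde\Omega(d^2/\varepsilon^4)$ |
| Monotone (this paper) | $\Theta(\sqrt N/\varepsilon^2)$ | $n\ge\tilde\Omega(1/\varepsilon^2)$, all $d$ |
| Unate, unimodal | $\tilde\Theta(\sqrt N)/\varepsilon^2$ | $n\ge\tilde\Omega(1/\varepsilon^2)$, all $d$ |
| Log-concave | $\Theta(\sqrt N/\varepsilon^2)$ | $n\ge(d/\varepsilon)^{C}$ |

*Table 1: Ranges in which a shape costs about as much to test as uniformity.*

**On the scope of the results.** The bounds concern samples only, and our learners use exhaustive search. Below the threshold, the bounds for monotonicity differ by a factor $L^{O(d)}$, so they give nothing new for $n=2$. We do not know whether the threshold for log-concavity can be made independent of $d$.

### 1.2 Organization of the Paper

Section 2 collects definitions and known tools. Section 3 gives the general tester. Sections 4 and 5 construct band learners for monotone and log-concave distributions. Section 6 proves the lower bounds.

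## 2 Notation and Preliminaries

### 2.1 Definitions

Let $\Omega=[n]^d$. Norms are taken with respect to counting measure, and $f(S)=\sum_{x\in S}f(x)$. We write
$$f\le_\delta g\quad\text{if}\quad\|(f-g)_+\|_1\le\delta .$$
Errors add when such inequalities are chained. A tester must answer correctly with probability at least $2/3$.

**Definition 2.1.** A function $g\ge0$ on $\Omega$ is *unimodal about* $c\in\Omega$ if, along every line in each direction $i$, it is non-decreasing up to $c_i$ and non-increasing from $c_i$ on. Let $\mathcal U_c$ be the class of such distributions. A distribution is *monotone* if it belongs to $\mathcal U_{(1,\dots,1)}$. It is *unate* if it belongs to $\mathcal U_c$ for some $c\in\{1,n\}^d$, and *unimodal* if it belongs to some $\mathcal U_c$.

**Definition 2.2.** A distribution on $\Omega$ is *log-concave* if it is the restriction of a log-concave function $f:\mathbb R^d\to[0,\infty)$. We take $f$ to vanish outside $[1,n]^d$.

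### 2.2 Tools from previous work

**Fact 2.3** (see [DL01]). If $V$ is a $D$-dimensional space of functions on $\Omega$, the sets $\{v>0\}$ with $v\in V$ have VC dimension at most $D$, and there are at most $(N+1)^D$ of them. Pairwise intersections from two classes of VC dimension at most $D$ have VC dimension $O(D)$. For a class of VC dimension $D\ge 1$, $O(D/\beta^2)$ samples make all empirical probabilities accurate to $\beta$, with probability $9/10$.

**Fact 2.4** [Joh48]. For every compact convex set $K=-K$ in $\mathbb R^d$, there is a centered, possibly degenerate, ellipsoid $E$ with $E\subseteq K\subseteq\sqrt d\,E$.

**Fact 2.5** [Pan08]. Match $2M$ points in pairs, and give pair $j$ the masses $(1\pm\theta\sigma_j)/(2M)$, where the $\sigma_j$ are independent uniform signs. Averaged over the signs, the law of $m$ samples is within total variation distance $\frac12\big(e^{m^2\theta^4/(2M)}-1\big)^{1/2}$ of the law of $m$ uniform samples.

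**Fact 2.6** (see [Riv74]). A real polynomial $P$ of degree at most $k$ satisfies $|P(-x)|\le\cosh\big(k\operatorname{arccosh}(1+2x)\big)\max_{[0,1]}|P|$ for all $x\ge0$.

## 3 The General Algorithm

**Intuition.** An estimate that is only known to be close in $\ell_1$ is expensive to verify, because its error may be anywhere. If the learner also says where the error may be, a weighted collision statistic can verify it.

**Definition 3.1 (Bands).** An *$\alpha$-band* is a triple $(G,q,w)$, where $G\subseteq\Omega$, the functions $q,w$ are nonnegative, $q$ vanishes outside $G$, $\|q\|_1\le2$, and $\|w\|_1\le\alpha$. It *fits* $p$ if
$$p(\Omega\setminus G)\le\alpha\qquad\text{and}\qquad\sum_{x\in G}\frac{(p(x)-q(x))^2}{w(x)}\le\alpha,$$
with the convention $0/0=0$. A *band learner* for $\mathcal C$ receives $\alpha$ and samples from $p$, and outputs an $\alpha$-band. If $p\in\mathcal C$, the band must fit $p$ with probability at least $9/10$.

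It is enough to achieve these bounds with $O(\alpha)$ in place of $\alpha$, since we can then rescale $\alpha$. An output that is not a valid band is replaced by $(\emptyset,0,0)$.

### 3.1 The algorithm

Let $\mathcal C'\subseteq\mathcal C$ be the class to be tested. Put $\alpha=\varepsilon/12$ and $M=2000\sqrt N/\alpha^2$.

> **Algorithm 1: TestBand**
>
> 1. *Learning.* Obtain an $\alpha$-band $(G,q,w)$. Set $\bar w=w+\alpha(q+1/N)$.
> 2. *Discarded mass.* Estimate $p(\Omega\setminus G)$ to within $\alpha/2$, with failure probability $1/20$. Reject if the estimate exceeds $3\alpha/2$.
> 3. *Verification.* Draw $\mathrm{Poisson}(M)$ fresh samples, and let $X_x$ count the copies of $x$. Reject if
> $$Z=\frac1{M^2}\sum_{x\in G}\frac{(X_x-Mq(x))^2-X_x}{\bar w(x)}\ \ge\ 2\alpha .$$
> 4. *Offline check.* Accept if and only if $\ell_1(q,\mathcal C')\le6\alpha$.

### 3.2 Proof of Theorem 1.1

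**Sample complexity.** Step 2 takes $O(1/\alpha^2)$ samples. We abort if Step 3 asks for more than $20M$ samples, which has probability at most $1/20$.

**Correctness.** Let $\chi=\sum_G(p-q)^2/\bar w$ and $t=\max(\chi,\alpha)$. If $X\sim\mathrm{Poisson}(\lambda)$, then $(X-\mu)^2-X$ has mean $(\lambda-\mu)^2$ and variance $2\lambda^2+4\lambda(\lambda-\mu)^2$. The counts are independent, so
$$\mathbb EZ=\chi,\qquad \operatorname{Var}Z\le\frac{2S}{M^2}+\frac{4\sqrt S\,\chi}{M},\qquad\text{where } S=\sum_G\frac{p^2}{\bar w^2}.$$
Since $\bar w\ge\alpha q$ and $\bar w\ge\alpha/N$,
$$S\le2\sum_G\frac{q^2}{\bar w^2}+2\sum_G\frac{(p-q)^2}{\bar w^2}\le\frac{2N}{\alpha^2}+\frac{2N\chi}{\alpha}\le\frac{4Nt^2}{\alpha^4}.$$
Thus $\operatorname{Var}Z\le t^2/200$, and $|Z-\chi|\le t/2$ with probability at least $49/50$. All failure probabilities together sum to less than $1/3$. Assume that no failure occurs.

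As $\|\bar w\|_1\le4\alpha$, the Cauchy–Schwarz inequality gives
$$\|p-q\|_1\le p(\Omega\setminus G)+\sqrt{4\alpha\chi}.\tag{1}$$

*Completeness.* If $p\in\mathcal C'$, the band fits. Step 2 passes, and $\chi\le\alpha$ gives $Z\le3\alpha/2$. By (1), $\|p-q\|_1\le3\alpha$, so Step 4 accepts.

*Soundness.* If the algorithm accepts, then $p(\Omega\setminus G)\le2\alpha$ and $\chi<4\alpha$. By (1), $\|p-q\|_1\le6\alpha$, and hence $\ell_1(p,\mathcal C')\le12\alpha=\varepsilon$. ∎

## 4 Structural Theorems

Fix $c\in\Omega$. This section proves the following.

**Theorem 4.1.** *For $\alpha$ at most a small constant, $\mathcal U_c$ has a band learner using $\alpha^{-2}\big(\log^C(n/\alpha)/\alpha\big)^d$ samples.*

Theorem 1.2 follows from Theorems 1.1 and 4.1 when $n\ge1/\varepsilon$. Otherwise we learn $p$ outright with $O(N/\varepsilon^2)$ samples. For Corollary 1.3, we amplify the tester for each possible $c$ and run all these testers on the same samples, accepting if any of them accepts. There are $2^d$ choices of $c$ for unateness and $n^d$ for unimodality.

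### 4.1 Flattening random coordinates

Split the range of coordinate $i$ into the two *rays* $(c_i,c_i+1,\dots,n)$ and $(c_i-1,\dots,1)$. Number the positions of a ray $1,\dots,n'$ in the order listed. Functions that are unimodal about $c$ are non-increasing along each ray.

Fix $\gamma,\pi\in(0,1]$ and put $\rho=1+\gamma$. On each ray, define
$$a_0=0,\qquad a_{j+1}=\min\{n',\max(a_j+1,\lfloor\rho a_j\rfloor)\},\qquad I_j=(a_j,a_{j+1}].$$
The integers in $I_j$ form a *block*. Each block is a singleton or satisfies $a_{j+1}\le\rho a_j$. Since $\lfloor\rho a\rfloor\ge(1+\gamma/2)a$ for $a\ge2/\gamma$, each coordinate has at most $b=O(\gamma^{-1}\log n)$ blocks.

For a function $g$ on a ray, let $\bar g(t)=g(\lceil t\rceil)$ for $0<t\le n'$, and $\bar g(t)=0$ for $t>n'$. For $x$ in block $j$, set
$$S^+g(x)=\text{mean of }\bar g\text{ on }\rho^{-1}I_j,\qquad S^-g(x)=\text{mean of }\bar g\text{ on }\rho I_j .$$
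Acting on both rays of coordinate $i$ gives nonnegative $n\times n$ matrices $S_i^\pm$. Define
$$T^\pm=\bigotimes_{i=1}^d\big((1-\pi)I+\pi S_i^\pm\big).$$

**Lemma 4.2.** *Let $k=d/\log_2n$. Then:*

1. *If $g$ is unimodal about $c$, then $T^-g\le g\le T^+g$.*
2. *The column sums of $T^+$ are at most $e^{\pi\gamma d}$. Those of $T^-$ lie in $[1-\pi\gamma d,\,1]$.*
3. *There is a subspace $V$ containing the constants, with $\dim V\le(4b)^d$, such that every function $g$ satisfies*
$$\min_{v\in V}\|T^\pm g-v\|_2^2\le(1-\pi)^k e^{\pi\gamma d}\|g\|_2^2 .$$

*Proof.* (1) Let $x$ lie in block $j$. For either kind of block, $t\in\rho^{-1}I_j$ implies $\lceil t\rceil\le x$, and $t\in\rho I_j$ implies $\lceil t\rceil\ge x$. Thus $T^+g(x)$ is an average of values of $g$ at points that are no farther along any ray than $x$. Likewise, $T^-g(x)$ is an average of zeros and of values at points that are no nearer.

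(2) On one ray,
$$\sum_xS^+g(x)=\rho\int_0^{n'/\rho}\bar g,\qquad \sum_xS^-g(x)=\rho^{-1}\int_0^{\rho n'}\bar g.$$
So the column sums of $S^+$ are at most $\rho$, and those of $S^-$ equal $1/\rho\ge1-\gamma$. Column sums multiply under tensor products.

(3) Let $E_i$ be the orthogonal projection that averages within the blocks of coordinate $i$. For $J\subseteq[d]$, let $\Pi_J$ be the tensor product of $I-E_i$ for $i\in J$ and $E_i$ for $i\notin J$. These projections are mutually orthogonal and sum to the identity. Let $V$ be the sum of their ranges over $|J|\le k$. Then
$$\dim V\le2^dn^kb^d=(4b)^d.$$

Write $S_i$ for either of $S_i^\pm$, and note that $E_iS_i=S_i$. If $\pi=1$, this shows that $T^\pm g\in V$. Otherwise, put $B_i=E_i+(1-\pi)^{-1/2}(I-E_i)$. The row sums of $S_i$ are at most $1$ and its column sums are at most $\rho$, so $\|S_ig\|_2^2\le\rho\|g\|_2^2$ by Jensen's inequality. For a function $g$ of one coordinate,
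$$\begin{aligned}
\|B_i((1-\pi)I+\pi S_i)g\|_2^2
&=(1-\pi)\|(I-E_i)g\|_2^2+\|(1-\pi)E_ig+\pi S_ig\|_2^2\\
&\le(1-\pi)\|g\|_2^2+\pi\|S_ig\|_2^2\\
&\le(1+\pi\gamma)\|g\|_2^2 .
\end{aligned}$$
Operator norms multiply under tensor products. Hence, for $g$ on $\Omega$,
$$\sum_J(1-\pi)^{-|J|}\,\|\Pi_JT^\pm g\|_2^2\le(1+\pi\gamma)^d\|g\|_2^2 .$$
Keeping only the terms with $|J|>k$ proves the claim. ∎

The $\ell_2$ norm of a distribution can be dominated by points of negligible total mass. We therefore apply Lemma 4.2 to each level set separately.

**Lemma 4.3.** *Let $\tau>0$ and $0<\delta<1/4$. One can choose $\pi,\gamma$ with $\pi\gamma d\le\tau$, and a finite family $\mathcal F$ of nonnegative functions with*
$$\ln|\mathcal F|\le\delta^{-O(1)}\log^2N\cdot\Big(C\log^2n\,\big(1+\tfrac{\ln(1/\delta)}{\tau}\big)\Big)^d,$$
*such that for every $p\in\mathcal U_c$ there are $\phi^-,\phi^+\in\mathcal F$ with*
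$$T^-p\ \le_{5\delta}\ \phi^-\ \le_{5\delta}\ p\ \le_{5\delta}\ \phi^+\ \le_{5\delta}\ T^+p .$$

*Proof.* Put $\Lambda=\tau+3\ln(1/\delta)$, and choose
$$\pi=\min(1,\Lambda/k),\qquad \gamma=\frac{\tau}{\Lambda\log_2n}.$$
Then $\pi\gamma d\le\tau$ and $b=O((\Lambda/\tau)\log^2n)$. The factor in Lemma 4.2(3) is zero if $\pi=1$, and is at most $e^{\tau-\Lambda}=\delta^3$ otherwise.

Let $t_l=(\delta/N)(1+\delta)^l$ for $0\le l\le\ell$, where $\ell=O(\delta^{-1}\log(N/\delta))$ is chosen so that $t_\ell\ge1$. Put $\omega_0=t_0$ and $\omega_l=t_l-t_{l-1}$. Let $\mathcal F$ consist of all functions $\sum_l\omega_l\mathbf 1_{\{v_l>0\}}$ with $v_l\in V$, together with their multiples by $1-2\delta$. Fact 2.3 gives the bound on $|\mathcal F|$.

Given $p$, let $A_l=\{p\ge t_l\}$ and $p'=\sum_l\omega_l\mathbf 1_{A_l}$. Then $0\le p-p'\le\delta p+\delta/N$, so
$$\|p-p'\|_1\le2\delta,\qquad\sum_l\omega_l|A_l|\le1.$$

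Fix $A=A_l$. Its indicator is unimodal about $c$. Let $u^\pm=T^\pm\mathbf 1_A$, so that $0\le u^-\le\mathbf 1_A\le u^+$, and let $v^\pm$ be the projections of $u^\pm$ onto $V$. For each sign, Markov's inequality gives $|u^\pm-v^\pm|<\delta$ outside an exceptional set of at most $\delta|A|$ points. Define
$$A^+=\{v^+>1-\delta\},\qquad A^-=\{v^->\delta\}.$$

Outside the exceptional set for $+$, we have $A\subseteq A^+$, and $u^+>1-2\delta$ on $A^+$. Therefore
$$\mathbf 1_A\ \le_{3\delta|A|}\ (1-2\delta)\mathbf 1_{A^+}\ \le_{\delta|A|}\ u^+ .$$
Outside the exceptional set for $-$, we have $A^-\subseteq A$, and $u^-<2\delta$ off $A^-$. Therefore
$$u^-\ \le_{3\delta|A|}\ \mathbf 1_{A^-}\ \le_{\delta|A|}\ \mathbf 1_A .$$

Take $\phi^+=(1-2\delta)\sum_l\omega_l\mathbf 1_{A_l^+}$ and $\phi^-=\sum_l\omega_l\mathbf 1_{A_l^-}$. Summing over $l$ proves the claimed inequalities for $p'$, with error $3\delta$. Replacing $p'$ by $p$ adds at most $2\delta$, because $p\ge p'$ and the column sums of $T^-$ are at most $1$. ∎

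### 4.2 Learning brackets

The learner cannot check directly that a candidate lies above $p$. Instead, it finds one function that lies approximately above every plausible candidate. Plausibility is judged on comparison sets, as in minimum-distance estimation [DL01].

**Lemma 4.4.** *Let $\tau>0$ and $0<\zeta<1/2$. Given*
$$(e^\tau/\zeta)^{O(1)}\log^2N\cdot\Big(C\log^2n\,\big(1+\tfrac{\ln(1/\zeta)}{\tau}\big)\Big)^d$$
*samples from $p\in\mathcal U_c$, one can compute $\underline p,\overline p\ge0$ such that, with probability at least $1-\zeta$,*
$$\underline p\le_{2\zeta}p\le_{2\zeta}\overline p,\qquad\|\overline p\|_1\le e^\tau+\zeta,\qquad\|\underline p\|_1\ge1-\tau-\zeta .$$

*Proof.* Let $r=\lceil3e^\tau/\zeta\rceil$ and $\delta=\zeta/(7r)$, and apply Lemma 4.3. Any tuple of at most $r$ members of $\mathcal F$ partitions $\Omega$ according to which member is largest, with ties broken by index. It gives a second partition according to which member is smallest. Let $\mathcal B$ be the family of all cells of these partitions, so that $\ln|\mathcal B|=O(r\ln|\mathcal F|)$.

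Put $g^\pm=T^\pm p$ and $\hat g^\pm=T^\pm\hat p$, where $\hat p$ is the empirical distribution. Each $\hat g^\pm(B)$ is an average of independent variables in $[0,e^\tau]$ with mean $g^\pm(B)$. By Hoeffding's inequality, $O(e^{2\tau}\delta^{-2}\ln(|\mathcal B|/\zeta))$ samples ensure, with probability $1-\zeta$, that
$$|\hat g^\pm(B)-g^\pm(B)|\le\delta\quad\text{for all }B\in\mathcal B.$$
This number of samples is within the stated bound. Assume that this event holds.

*Upper bracket.* Call $\phi\in\mathcal F$ *low* if $\phi(B)\le\hat g^+(B)+6\delta$ for all $B\in\mathcal B$. The function $\phi^+$ is low. Summing over the cells of the corresponding partition shows that a maximum of at most $r$ low functions has mass at most
$$\|g^+\|_1+7r\delta\le e^\tau+\zeta.$$
Start with $\overline p=0$. While some low $\phi$ has $\|(\phi-\overline p)_+\|_1>\zeta$, replace $\overline p$ by $\max(\overline p,\phi)$. After $r$ steps the mass would exceed $3e^\tau$, so the process stops earlier. At that point, $p\le_{5\delta}\phi^+\le_\zeta\overline p$.

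*Lower bracket.* Call $\phi$ *high* if $\phi(B)\ge\hat g^-(B)-6\delta$ for all $B\in\mathcal B$. The function $\phi^-$ is high and has mass at most $2$. Start with any high function $\underline p$ of mass at most $2$. While some high $\phi$ has $\|(\underline p-\phi)_+\|_1>\zeta$, replace $\underline p$ by $\min(\underline p,\phi)$. The result is a minimum of at most $1+2/\zeta\le r$ high functions. Its mass is therefore at least $\|g^-\|_1-7r\delta\ge1-\tau-\zeta$. Finally, $\underline p\le_\zeta\phi^-\le_{5\delta}p$. ∎

In Lemma 4.4, the base of the $d$-th power depends only on the ratio $\ln(1/\zeta)/\tau$. We use this to control the rare points where the brackets fail.

**Lemma 4.5.** *From $(2\log_2n)^{O(d)}$ samples of $p\in\mathcal U_c$, one can compute $Q>0$ such that, with probability $0.99$, $\|Q\|_1\le1$ and $\sum_xp(x)^3/Q(x)^2=O(1)$.*

*Proof.* Let $r_i(x)$ be the position of $x_i$ on its ray. At least $\prod_ir_i(x)$ points have probability at least $p(x)$. Hence
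$$p(x)\le h(x):=\prod_i\frac1{r_i(x)},\qquad \|h\|_1\le(2+2\ln n)^d.$$
Let $J=\lceil\ln\|h\|_1\rceil$. For $1\le j\le J$, obtain $\overline p_j$ from Lemma 4.4 with $\tau=j$ and $\zeta=e^{-10j}$. The total cost is $(2\log_2n)^{O(d)}$, and all calls succeed with probability at least $0.99$. Set $\overline p_{J+1}=h$ and
$$Q=\sum_{j=1}^{J+1}e^{-2j}\,\overline p_j .$$
Then $\|Q\|_1\le\sum_{j\ge1}e^{-2j}(e^j+1)\le1$.

Let $j(x)$ be the least $j$ with $p(x)\le2\overline p_j(x)$, so that $p(x)/Q(x)\le2e^{2j(x)}$. For $X\sim p$ and $1\le j\le J$,
$$\Pr[j(X)>j]\le2\|(p-\overline p_j)_+\|_1\le4e^{-10j}.$$
Therefore
$$\sum_x\frac{p(x)^3}{Q(x)^2}\le\sum_{j\ge1}4e^{4j}\cdot4e^{-10(j-1)}=O(1).\qquad∎$$

### 4.3 Proof of Theorem 4.1

In both cases below, $G=\Omega$.

**High dimension: $d\ge\log_2(1/\alpha)$.** Obtain $Q$ from Lemma 4.5, and $\underline p,\overline p$ from Lemma 4.4 with $\tau=\alpha$ and $\zeta=\alpha^4$. Since $\alpha^{-O(1)}\le2^{O(d)}$, the number of samples is as claimed. Set
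$$q=\underline p,\qquad w=|\overline p-\underline p|+\alpha(Q+\underline p).$$
The guarantees of Lemma 4.4 imply $\|\overline p-p\|_1=O(\alpha)$ and $\|p-\underline p\|_1=O(\alpha)$. Hence $\|q\|_1\le2$ and $\|w\|_1=O(\alpha)$.

Let $e_1=(p-\overline p)_+\le p$ and $e_2=(\underline p-p)_+\le\underline p$. Each has mass at most $2\alpha^4$, and $|p-q|\le|\overline p-\underline p|+e_1+e_2$. The three contributions satisfy
$$\sum\frac{|\overline p-\underline p|^2}{w}\le\|\overline p-\underline p\|_1=O(\alpha),\qquad\sum\frac{e_2^2}{w}\le\frac{\|e_2\|_1}{\alpha}=O(\alpha),$$
and, by Cauchy–Schwarz,
$$\sum\frac{e_1^2}{w}\le\frac1\alpha\Big(\sum e_1\Big)^{1/2}\Big(\sum\frac{p^3}{Q^2}\Big)^{1/2}=O(\alpha).$$
So $\sum(p-q)^2/w=O(\alpha)$, as required.

**Low dimension: $d<\log_2(1/\alpha)$.** Here a factor $d^d$ is affordable. Take $\pi=1$ and $\gamma=\alpha/d$. The functions $g^\pm=T^\pm p$ are constant on each product of blocks, and there are at most $b^d=O(d\log n/\alpha)^d$ such cells. By Lemma 4.2, $g^-\le p\le g^+$ and $\|g^+-g^-\|_1\le3\alpha$.

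Let $g$ be either of $g^\pm$. The column sums of $T^\pm$ are at most $2$. So one sample from $p$ can be converted into an outcome that equals the cell $\Gamma$ with probability $g(\Gamma)/2$, and is blank with the remaining probability. Let $Y_\Gamma$ be the count of $\Gamma$ in $m$ such outcomes. As in [ADK15], use the add-one estimate $\tilde g(\Gamma)=2(Y_\Gamma+1)/(m+1)$, spread evenly over $\Gamma$.

For $Y\sim\mathrm{Bin}(m,\theta)$, we have $\mathbb E[1/(Y+1)]\le1/((m+1)\theta)$. Expanding the square therefore gives
$$\mathbb E\sum\frac{(g-\tilde g)^2}{\tilde g}\le\frac{2b^d}{m+1}.$$
With $m=\lceil 40b^d/\alpha^2\rceil$, this sum is at most $\alpha^2$ for both signs, with probability $9/10$. Since $\|\tilde g\|_1\le4$, it follows that $\|g^\pm-\tilde g^\pm\|_1\le2\alpha$. Set
$$q=\tilde g^-,\qquad w=|\tilde g^+-\tilde g^-|+\alpha(\tilde g^++\tilde g^-).$$
Then $\|q\|_1\le2$ and $\|w\|_1=O(\alpha)$. Moreover,
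$$|p-q|\le|\tilde g^+-\tilde g^-|+|g^+-\tilde g^+|+|g^--\tilde g^-|,$$
and each of the three terms contributes $O(\alpha)$ to $\sum(p-q)^2/w$. ∎

## 5 Going Further: Log-Concave Distributions

A log-concave distribution may lie along a thin tilted slab, so the coordinate-wise argument does not apply. We build a pointwise confidence band instead, in the spirit of [HS95]. Together with Theorem 1.1, the next result proves Theorem 1.4.

**Theorem 5.1.** *For $\alpha\le1/2$, log-concave distributions on $[n]^d$ have a band learner using $(d/\alpha)^{O(d)}\log^2n$ samples.*

The first lemma concerns a lattice analogue of the Macbeath regions of convex geometry (see [BL88]).

**Lemma 5.2.** *Let $A$ be the set of integer points of a convex set, and suppose it is finite and nonempty. Let $0<\eta\le1/2$. Then all but a $3\eta$ fraction of the points $z\in A$ satisfy*
$$|A\cap(2z-A)|\ge(\eta/d)^{O(d)}|A|.$$

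*Proof.* Let $X$ be uniform on $A$, and let $H_k$ be the entropy of $X\bmod k$ in nats. Then $H_1=0$ and $H_k\le d\ln k$. Put $K=\lceil d^2/\eta^4\rceil$. By telescoping, some $k\in\{2,\dots,K\}$ satisfies
$$H_k-H_{k-1}\le\frac{d\ln K}{K-1}\le\frac d{\sqrt K}\le\eta^2 .$$

Given $X$, choose $Y$ uniformly among the points of $A$ congruent to $X$ modulo $k$. Then $Y$ is uniform on $A$. Put $v=(Y-X)/k$ and $Z=X+v$. By convexity, $Z$ and $Z+v$ belong to $A$, so $X\in A\cap(2Z-A)$.

Given $Y$, the points $X$ and $Z$ determine each other. Hence $H(Z\mid Y)=\ln|A|-H_k$. Also $Z\equiv Y\pmod{k-1}$, so $I(Z;Y)\ge H_{k-1}$. Adding these gives $H(Z)\ge\ln|A|-\eta^2$. By Pinsker's inequality, $Z$ is within total variation distance $\eta$ of uniform on $A$.

Let $B=\{z\in A:|A\cap(2z-A)|<\eta^2K^{-d}|A|\}$. With probability at least $1-\eta$, the residue class of $X$ contains at least $\eta k^{-d}|A|$ points of $A$. Each value of $(X,Z)$ arising from such a class has probability at most $k^d/(\eta|A|^2)$. At most $\eta^2K^{-d}|A|^2$ values of $(X,Z)$ have $Z\in B$. Thus $\Pr[Z\in B]\le2\eta$, and so $|B|\le3\eta|A|$. ∎

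**Lemma 5.3.** *Let $0<\eta\le1/20$. There is $\beta=(\eta/d)^{O(d)}/\log N$ such that the following holds for every log-concave $p$. With probability at least $1-6\eta$ over $x\sim p$, some centered, possibly degenerate, ellipsoid $E$ satisfies*
$$p(x)\,|E\cap\mathbb Z^d|\ge\beta,\qquad e^{-\eta}\le\frac{p(x+v)}{p(x)}\le e^{\eta}\quad\text{for all }v\in3E\cap\mathbb Z^d .$$

We call such points $x$ *regular*.

*Proof.* Draw $x\sim p$, and then $t$ uniformly from $(0,p(x))$. Given $t$, the point $x$ is uniform on $A_t=\{p>t\}$, and $t$ has density $|A_t|$. Consider three events.

- The event $t\ge\eta p(x)$ fails with probability $\eta$.
- The event $t|A_t|\ge\eta/\ln(N/\eta)$ fails with probability at most $2\eta$. Indeed, $\Pr[t<\eta/N]\le\eta$, and the remaining failures have probability at most $\int_{\eta/N}^1\frac{\eta\,dt}{t\ln(N/\eta)}=\eta$.
- The conclusion of Lemma 5.2 for $x$ and $A_t$ fails with probability at most $3\eta$.

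When all three hold, the symmetric set $W=\{v\in\mathbb Z^d:p(x\pm v)\ge\eta p(x)\}$ satisfies
$$p(x)|W|\ge t\,|A_t\cap(2x-A_t)|\ge(\eta/d)^{O(d)}/\log N.$$

By Fact 2.4, choose $E_0\subseteq\operatorname{conv}W\subseteq\sqrt d\,E_0$, and put $E=(\eta^2/3)E_0$. Let $f$ be a log-concave extension of $p$. For $v\in3E\subseteq\eta^2\operatorname{conv}W$, log-concavity gives
$$f(x\pm v)\ge\eta^{\eta^2}f(x)\ge e^{-\eta}f(x).$$
It then gives $f(x+v)\le f(x)^2/f(x-v)\le e^\eta f(x)$.

Finally, $W\subseteq\lambda E$ with $\lambda=3\sqrt d/\eta^2$. By a volume comparison in the span of $E$, at most $(4\lambda+1)^d$ translates of $E/2$ cover $\lambda E$. Each translate contains at most $|E\cap\mathbb Z^d|$ integer points, since their differences lie in $E$. Hence $|E\cap\mathbb Z^d|\ge(\eta/d)^{O(d)}|W|$. ∎

*Proof of Theorem 5.1.* Put $\eta=\alpha/10$, and take $\beta$ from Lemma 5.3. Let $\mathcal S$ consist of the ellipsoids and their intersections with closed halfspaces. A degenerate ellipsoid can be thickened without changing its integer points. So on $\Omega$, each set in $\mathcal S$ is given by one quadratic and one linear inequality, and $\mathcal S$ has VC dimension $O(d^2)$.

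Draw $O(d^2/(\eta\beta)^2)$ samples. With probability $9/10$, the empirical probabilities of all sets in $\mathcal S$ are accurate to $\eta\beta/4$. Assume that they are. Let $\mathcal V$ be the set of log-concave distributions that match these empirical probabilities to within $\eta\beta/4$. Then $p\in\mathcal V$, and
$$|p'(S)-p(S)|\le\eta\beta/2\qquad\text{for all }p'\in\mathcal V,\ S\in\mathcal S.$$

Fix $p'\in\mathcal V$ and a regular point $x$ with ellipsoid $E$. Let $M=|E\cap\mathbb Z^d|$. We claim that
$$(1-2\eta)p(x)\le p'(x)\le(1+7\eta)p(x).\tag{2}$$

*Lower bound.* Let $y$ be any integer point of $x+2E$. By log-concavity, $y$ is outside the convex hull of the finite set $\{p'>p'(y)\}$. So some closed halfspace $H$ with $y$ on its boundary has $p'\le p'(y)$ at all of its integer points. By symmetry, $S=(y+E)\cap H$ contains at least $M/2$ integer points, all of which lie in $x+3E$. Averaging over them gives
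$$p'(y)\ge e^{-\eta}p(x)-\eta\beta/M\ge(1-2\eta)p(x).$$
In particular, this holds for $y=x$.

*Upper bound.* For $v\in E\cap\mathbb Z^d$, the preceding bound at $y=x+2v$ gives
$$p'(x+v)\ge\sqrt{p'(x)\,p'(x+2v)}\ge\sqrt{(1-2\eta)\,p'(x)\,p(x)}.$$
The average of the left side over $v$ is at most $e^\eta p(x)+\eta\beta/(2M)\le(1+2\eta)p(x)$. Since $(1+2\eta)^2/(1-2\eta)\le1+7\eta$, this proves (2).

Let $\underline p$ and $\overline p$ be the pointwise infimum and supremum of $\mathcal V$. Output
$$G=\{\overline p\le(1+\alpha)\underline p\},\qquad q=\underline p\,\mathbf 1_G,\qquad w=\alpha\underline p .$$
Since $\underline p\le p$, this is an $\alpha$-band. We have $(1+7\eta)/(1-2\eta)\le1+\alpha$, so (2) shows that $G$ contains every regular point. Hence $p(\Omega\setminus G)\le6\eta\le\alpha$. On $G$ we have $0\le p-q\le w$, so $\sum_G(p-q)^2/w\le\|w\|_1\le\alpha$. ∎

## 6 Lower Bounds

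We prove Theorem 1.5. After a constant number of repetitions, we may assume that the tester errs with probability at most $1/100$. We will use twice that a variable in $[0,1]$ with mean at least $1/4$ is at least $1/8$ with probability at least $1/7$.

It suffices to give two random distributions: one that always belongs to the class, and one that is $\varepsilon$-far from it with probability at least $1/7$. The existence of a tester then forces the laws of their samples to be more than $1/10$ apart in total variation.

### 6.1 The uniformity term

This is the standard argument of [Pan08, ADK15]. Suppose $n\ge4$, and restrict the first coordinate to $[4\lfloor n/4\rfloor]$. This leaves $N'\ge N/2$ points. The uniform distribution on them is both monotone and log-concave.

Pair consecutive points along the first coordinate, and perturb them as in Fact 2.5 with $\theta=17\varepsilon$. Group the pairs into consecutive quadruples. Each quadruple has the pattern (high, low, low, high) with probability $1/4$. Members of all our classes are unimodal along each line, so each such quadruple contributes at least $2\theta/N'$ to the distance.

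With probability at least $1/7$, an eighth of the quadruples have this pattern, and the distance is at least $\theta/16>\varepsilon$. Fact 2.5 now gives the bound $\Omega(\sqrt N/\varepsilon^2)$. For monotonicity with $n\in\{2,3\}$, restrict the first coordinate to $[2]$ and count pairs with the pattern (low, high) instead.

### 6.2 The second term for monotonicity

We use moment matching on disjoint comparable pairs, as in [AGPRY19], with priors derived from Chebyshev polynomials, as in [WY19]. The pairs are placed on a gently decreasing background, which allows them to cover the whole grid.

**Lemma 6.1.** *For every $k\ge1$, there are probability measures $\mu_0$ on $[0,1]$ and $\mu_1$ on $[-1,1]$ that have the same first $k$ moments and satisfy $\mu_1(\{-1/k^2\})\ge1/4$.*

*Proof.* Consider polynomials of degree at most $k$, with the supremum norm on $[0,1]$. By Fact 2.6, evaluation at $x_0=-1/k^2$ is a functional of norm at most $\cosh2<4$. By the Hahn–Banach and Riesz theorems, it is represented by a signed measure $\nu_+-\nu_-$ on $[0,1]$ of total variation at most $4$. Thus $\nu_+$ and $\nu_-+\delta_{x_0}$ agree on moments $0,\dots,k$. Normalize them to obtain $\mu_0$ and $\mu_1$. ∎

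Let $k=\lceil\log_2n\rceil\le L$ and $\theta=9k^2\varepsilon$. If $\theta>1/4$, then $s/L^C\le1$ for a suitable $C$, and Section 6.1 already gives the bound. Otherwise, let $t\ge2$ be the largest even integer at most $\min(n,1/\theta)$.

We work on $[t]^d$. To pass to $[n]^d$, spread each point uniformly over a cube of side $\lfloor n/t\rfloor$, and give the remaining points mass zero. This preserves monotonicity and the total violation on the pairs below.

**Construction.** For $z=(j,y)\in[t/2]\times[t]^{d-1}$, pair the points $(2j-1,y)$ and $(2j,y)$. Let $\kappa=(1+\theta)/(1-\theta)\le e^{3\theta}$, and let the weights $b_z$ be proportional to $\kappa^{-\|z\|_1}$ and sum to one. Since $\theta t\le1$, any two weights differ by a factor of at most $e^{3d}$. Therefore
$$\max_zb_z\le2(e^3/t)^d .$$
Draw the $a_z$ independently, either all from $\mu_0$ or all from $\mu_1$, and set
$$p(2j-1,y)=b_z\frac{1+\theta a_z}2,\qquad p(2j,y)=b_z\frac{1-\theta a_z}2 .$$

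Under $\mu_0$, the distribution is monotone. Within a pair this holds because $a_z\ge0$, and between adjacent pairs it holds by the choice of $\kappa$.

Under $\mu_1$, a pair with $a_z=-1/k^2$ contributes at least $b_z\theta/k^2$ to the distance from monotonicity. Such pairs have expected total weight at least $1/4$. So with probability at least $1/7$, the distance is at least $\theta/(8k^2)>\varepsilon$.

**Indistinguishability.** The pair containing a sample has the same law in both cases. Condition on the pairs of all $m$ samples, and suppose that pair $z$ receives $r$ of them. Encode their positions within the pair by $\sigma\in\{\pm1\}^r$. Under $\mu_i$, the density of $\sigma$ relative to the uniform distribution is
$$\sum_{S\subseteq[r]}\theta^{|S|}\,\mathbb E_{\mu_i}\big[a^{|S|}\big]\prod_{l\in S}\sigma_l .$$
The terms with $|S|\le k$ agree in the two cases. By Cauchy–Schwarz and Parseval's identity, the two laws of $\sigma$ are within total variation distance $\big(\sum_{j>k}\binom rj\theta^{2j}\big)^{1/2}$.

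Now suppose that
$$m\le\frac1{800\,\theta^2}\Big(\frac t{4e^3}\Big)^d.$$
Then $\lambda:=m\theta^2\max_zb_z\le4^{-d}/400$. Different pairs are conditionally independent, and $\mathbb E\binom rj\le(mb_z)^j/j!$. Summing over the pairs and applying Jensen's inequality, the two laws of the samples are within total variation distance
$$t^d\Big(\sum_{j>k}\frac{\lambda^j}{j!}\Big)^{1/2}\le t^d\lambda^{(k+1)/2}\le\frac{t^d\,2^{-dk}}{400}\le\frac1{400}.$$
So a tester needs $\Omega\big(\theta^{-2}(t/(4e^3))^d\big)$ samples. Since $t\ge s/(18L^2)$ and $\theta\le9L^2\varepsilon$, this is $\Omega\big((s/L^C)^d/\varepsilon^2\big)$. This completes the proof of Theorem 1.5. ∎
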